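# Categorically closed semigroups without finite-to-one shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Bardyla characterized the categorically closed countable semigroups with finite-to-one shifts. We remove the hypothesis on shifts: for every countable semigroup, closedness in $T_1$, in zero-dimensional and in countable metrizable topological semigroups are equivalent, and we characterize this property internally. We also characterize $\mathsf{T_1S}$-closed semigroups of arbitrary cardinality. Countability cannot be removed from the equivalence: in ZFC, the four conditions of the Banakh–Bardyla theorem are pairwise inequivalent for simple groups of cardinality $\aleph_1$. We answer two of their questions: a $\mathsf{T_1S}$-discrete group need not be $\mathsf{T_1S}$-closed, and every nonempty polybounded semigroup contains an idempotent.

## 1. Introduction

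Let $\mathsf{T_1S}\supseteq\mathsf{T_2S}\supseteq\mathsf{T_zS}$ be the classes of $T_1$, Hausdorff, and zero-dimensional Hausdorff topological semigroups. For such a class $\mathcal C$, a semigroup $X$ is

* *$\mathcal C$-closed* if it is closed in every $Y\in\mathcal C$ containing it as a discrete subsemigroup;
* *absolutely* (*injectively*) *$\mathcal C$-closed* if every (injective) homomorphism $X\to Y\in\mathcal C$ has closed image;
* *$\mathcal C$-discrete* if every injective homomorphism $X\to Y\in\mathcal C$ has discrete image;
* *zero-closed* if it is closed in every $T_1$ semigroup topology on $X\cup\{0\}$, where $0$ is an adjoined zero.

A *polynomial* is a map $f(x)=a_0xa_1\cdots xa_n$ with $n\ge1$ and $a_i\in X^1$. The semigroup $X$ is *polybounded* if it is a finite union of sets $f^{-1}(c)$ with $f$ a polynomial and $c\in X$. It has *finite-to-one shifts* if all maps $x\mapsto ax$ and $x\mapsto xa$ have finite fibres.

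### Known results

Banakh and Bardyla [1, Theorems 1.9 and 1.13] proved that, for countable semigroups with finite-to-one shifts,

$$\text{polybounded}\iff\mathsf{T_1S}\text{-closed}\iff\mathsf{T_zS}\text{-closed}\iff\text{zero-closed},\tag{1}$$

and that injective $\mathsf{T_1S}$-closedness is equivalent to $\mathsf{T_1S}$-discreteness. For general semigroups they gave sufficient conditions in terms of ultrafilters [1, Propositions 2.2 and 2.3].

Characterizations are also known for commutative semigroups, for which $\mathsf{T_1S}$- and $\mathsf{T_zS}$-closedness again coincide [2, 3]. Banakh and Rega [5] showed that an infinite zero-closed semigroup $X$ has a minimal ideal and is covered by fewer than $|X|$ sets $f^{-1}(c)$. Assuming $2^\kappa=\kappa^+$, Banakh [4] constructed a non-polybounded absolutely $\mathsf{T_1S}$-closed group of cardinality $\kappa^+$.

### New results

Let $W$ be the free semigroup of nonempty words over the alphabet $X\cup\{y\}$, where $y$ is a new letter. For $w\in W$ and nonempty $A\subseteq X$, let $w[A]\subseteq X$ be the set of products obtained by replacing the occurrences of $y$ in $w$, *independently of each other*, by elements of $A$. For example, $(ayby)[A]=aAbA$.

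**Theorem A.** *For every countable semigroup $X$ the following are equivalent.*

1. *$X$ is $\mathsf{T_1S}$-closed.*
2. *$X$ is $\mathsf{T_zS}$-closed.*
3. *$X$ is closed in every countable metrizable topological semigroup containing it as a discrete subsemigroup.*
4. *For every infinite $A\subseteq X$ there is $w\in W$ such that the sets $w[A\setminus E]$, with $E$ finite, have a common point and none of them is a singleton.*

*Moreover, $X$ is injectively $\mathsf{T_1S}$-closed if and only if for every infinite $A\subseteq X$ there is $w\in W$ such that these sets have two common points.*

For finite-to-one shifts, condition 4 reduces to polyboundedness (Remark 3.1). In general it does not: an infinite null semigroup is polybounded but fails condition 4.

**Theorem B.** *A semigroup $X$ of any cardinality is $\mathsf{T_1S}$-closed if and only if for every free filter (equivalently, every free ultrafilter) $\mathcal F$ on $X$ there is $w\in W$ such that the sets $w[F]$, $F\in\mathcal F$, have a common point and none of them is a singleton.*

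The "if" direction is [1, Proposition 2.2]. The converse is new.

For groups, the left-to-right implications in (1) hold in every cardinality [1, Corollary 6.2]. None of them can be reversed.

**Theorem C (ZFC).** *There are $\mathsf{T_1S}$-discrete simple groups $\Gamma_1,\Gamma_2,\Gamma_3$ of cardinality $\aleph_1$ such that:*

1. *$\Gamma_1$ is absolutely $\mathsf{T_1S}$-closed but not polybounded.*
2. *$\Gamma_2$ is absolutely $\mathsf{T_2S}$-closed but not $\mathsf{T_1S}$-closed.*
3. *$\Gamma_3$ is zero-closed but is a non-closed discrete subgroup of a locally compact zero-dimensional Hausdorff topological monoid.*

Thus the equivalence of 1 and 2 in Theorem A fails at $\aleph_1$. Each of $\Gamma_2,\Gamma_3$ gives a negative answer to [1, Problem 1.15], which asks whether every $\mathsf{T_1S}$-discrete group is $\mathsf{T_1S}$-closed. The group $\Gamma_1$ gives the separation obtained in [4] without any set-theoretic assumption.

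**Theorem D.** *Every nonempty semigroup which is polybounded or $\mathsf{T_zS}$-closed has a completely simple minimal ideal. In particular, it contains an idempotent, and it is a group if it is cancellative.*

This answers [1, Question 5.4]. It was known for polybounded semigroups with finite-to-one shifts [1, §5].

## 2. Admissible filters

Call a free filter $\mathcal F$ on $X$ *admissible* if, for every $w\in W$, either some $w[F]$ with $F\in\mathcal F$ is a singleton or $\bigcap_{F\in\mathcal F}w[F]=\emptyset$. Every filter containing an admissible filter is admissible. Theorem B therefore says that $X$ is $\mathsf{T_1S}$-closed exactly when it has no admissible filter.

For infinite $A\subseteq X$, let $\mathcal F_A$ be the filter generated by the cofinite subsets of $A$. Condition 4 of Theorem A says that no $\mathcal F_A$ is admissible.

The first lemma is the argument of [1, Propositions 2.2 and 2.3]. We write $w(p)$ for the value of $w$ at $y=p$.

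**Lemma 2.1.** *Let $X$ be a subsemigroup of $Y\in\mathsf{T_1S}$, let $p\in\overline X\setminus X$, and let $\mathcal F$ be the trace on $X$ of the neighbourhood filter of $p$. Then $\mathcal F$ is free and $\bigcap_{F\in\mathcal F}w[F]\subseteq\{w(p)\}$ for all $w$. If $X$ is discrete and $w(p)\in X$, then some $w[F]$ is a singleton. In particular, $\mathcal F$ is admissible if $X$ is discrete.*

*Proof.* By continuity, every neighbourhood of $w(p)$ contains some $w[F]$. All the assertions follow from this and the $T_1$ axiom. ∎

**Lemma 2.2.** *Let $\mathcal F$ be a free filter on a countable semigroup $X$. There is an infinite $A\subseteq X$ such that, for each $w$,*

$$\bigcap_{F\in\mathcal F_A}w[F]\subseteq\bigcap_{F\in\mathcal F}w[F].$$

*If $\mathcal F$ is admissible, then $A$ can be chosen with $\mathcal F_A$ admissible.*

*Proof.* For each pair $(w,c)\in W\times X$ choose, if possible, $F\in\mathcal F$ with $c\notin w[F]$. For each $w$ choose, if possible, $F\in\mathcal F$ with $|w[F]|=1$. We have chosen countably many members of a free filter. So there is an infinite set $A$ contained in each of them up to a finite set, and this $A$ works. ∎

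Given a free filter $\mathcal F$, topologize $D=X\cup\{y\}$ by making the points of $X$ isolated and taking the sets $F\cup\{y\}$, $F\in\mathcal F$, as the neighbourhoods of $y$. Then $W=\bigsqcup_{n\ge1}D^n$ is a Hausdorff topological semigroup. A base at $w$ consists of the open sets

$$B_F(w)=\{\text{words obtained from $w$ by replacing some, possibly no, occurrences of $y$ by letters from $F$}\}.$$

If $\mathcal F$ is admissible, define $\nu:W\to X\cup\{\infty\}$ by $\nu(w)=c$ if $w[F]=\{c\}$ for some $F\in\mathcal F$, and $\nu(w)=\infty$ otherwise. For $c\in X$, admissibility gives

$$\nu(w)=c\iff c\in w[F]\text{ for all }F\in\mathcal F.\tag{2}$$

Note that $\nu(y)=\infty$, and that $\nu$ sends a word over $X$ to its product.

**Lemma 2.3.** *Let $\mathcal F$ be admissible and $c\in X$.*

(a) *$\nu^{-1}(c)$ is clopen in $W$.*

(b) *If $\nu(w)=c$, then $\nu(uwv)=\nu(ucv)$ for all, possibly empty, words $u,v$.*

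*Proof.* If $w'\in B_F(w)$, then $w'[F]\subseteq w[F]$. So each of the conditions $w[F]=\{c\}$ and $c\notin w[F]$ persists on $B_F(w)$. With (2), this gives (a). For (b), note that $(uwv)[F]=(ucv)[F]$ for all sufficiently small $F\in\mathcal F$. ∎

## 3. Proof of Theorem A

The implications $1\Rightarrow2\Rightarrow3$ are clear, since countable metrizable spaces are zero-dimensional. Lemmas 2.1 and 2.2 give $4\Rightarrow1$.

For $3\Rightarrow4$ we use the syntactic congruence of formal language theory and the following standard fact about $k_\omega$-spaces [7, 8].

> If $q:W\to Z$ is a quotient map from a locally compact, $\sigma$-compact Hausdorff space onto a Hausdorff space, then $Z$ is normal and $q\times q$ is a quotient map.

Suppose that $\mathcal F=\mathcal F_A$ is admissible. Then $D$ is the topological sum of the convergent sequence $A\cup\{y\}$ and a discrete space. Hence $W$ is countable and locally compact. Define a congruence on $W$ by

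$$w\sim w'\iff\nu(uwv)=\nu(uw'v)\text{ for all, possibly empty, words }u,v.$$

Give $Z=W/{\sim}$ the quotient topology, with quotient homomorphism $q$.

For $c\in X$, the sets $\{w:\nu(uwv)=c\}$ are saturated, and they are clopen by Lemma 2.3(a). Their images are therefore clopen in $Z$. They separate points, because at least one of two distinct values of $\nu$ lies in $X$. So $Z$ is Hausdorff. By the quoted fact, multiplication in $Z$ is continuous and $Z$ is normal. Being countable and normal, $Z$ is zero-dimensional.

By Lemma 2.3(b), the class of a letter $c\in X$ is exactly $\nu^{-1}(c)$. Thus $q$ embeds $X$ as a subsemigroup of $Z$ consisting of isolated points. The point $q(y)$ lies outside $q(X)$ and in its closure.

It remains to make $Z$ metrizable. Start with a countable Boolean algebra $\mathcal B_0$ of clopen sets which separates points and contains the singletons of $q(X)$. Given $\mathcal B_n$, for each $B\in\mathcal B_n$ and each pair $z,z'$ with $zz'\in B$, choose clopen sets $U\ni z$ and $U'\ni z'$ with $UU'\subseteq B$. Let $\mathcal B_{n+1}$ be the countable algebra generated by $\mathcal B_n$ and these sets. Then $\bigcup_n\mathcal B_n$ is a countable clopen base of a coarser Hausdorff semigroup topology. This topology is metrizable, and $q(X)$ is still discrete and non-closed in it. So condition 3 fails.

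**The injective criterion.** If $X$ is not injectively $\mathsf{T_1S}$-closed, Lemmas 2.1 and 2.2 give an infinite $A$ with $|\bigcap_Ew[A\setminus E]|\le1$ for all $w$.

Conversely, let $X$ be injectively $\mathsf{T_1S}$-closed and let $A\subseteq X$ be infinite. By [1, Proposition 3.2], $X$ is $\mathsf{T_1S}$-closed and $\mathsf{T_1S}$-discrete. Take $w$ as in condition 4, with common point $c$.

The Podewski–Taimanov theorem [1, Theorem 3.4] says that in a countable $\mathsf{T_1S}$-discrete semigroup the complement of each point is a finite union of fibres of polynomials. Write $X\setminus\{c\}$ in this form. Every $w[A\setminus E]$ meets $X\setminus\{c\}$, so one of these fibres, say $f^{-1}(d)$, meets every $w[A\setminus E]$. Let $w'$ be the word obtained by substituting $w$ for the variable of $f$. Every $w'[A\setminus E]$ contains both $d$ and $f(c)\ne d$. ∎

**Remark 3.1.** Condition 4 implies polyboundedness. Indeed, let $X$ be countable and not polybounded, and enumerate the pairs $(w_j,c_j)\in W\times X$ with $y$ occurring in $w_j$. Choose distinct $x_0,x_1,\dots$ so that, for $j\le n$, no substitution from $\{x_0,\dots,x_n\}$ into $w_j$ which uses $x_n$ has value $c_j$. Each step excludes only finitely many fibres of polynomials. Then $c_j\notin w_j[\{x_n:n\ge j\}]$, so condition 4 fails.

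Conversely, suppose that $X$ is polybounded with finite-to-one shifts. Every infinite $A$ meets some $f^{-1}(c)$ in an infinite set, and the word defining $f$ witnesses condition 4. Thus Theorem A recovers the characterization of $\mathsf{T_1S}$- and $\mathsf{T_zS}$-closedness in (1).

## 4. Proof of Theorem B

The next lemma replaces the $k_\omega$ argument.

**Lemma 4.1.** *Let $q:W\to Y$ be a surjective homomorphism such that $q(w)=q(w')$ implies $q(B_F(w))=q(B_F(w'))$ for all sufficiently small $F\in\mathcal F$. In the quotient topology, $q$ is open and $Y$ is a topological semigroup.*

*Proof.* Let $O\subseteq W$ be open, and let $q(w)=q(w')$ with $w'\in O$. For small $F$ we have $q(B_F(w))=q(B_F(w'))\subseteq q(O)$. So $q^{-1}(q(O))$ is open, and $q$ is open. Then $q\times q$ is an open continuous surjection, hence a quotient map, and multiplication is continuous. ∎

By Lemma 2.1, it suffices to show that a semigroup $X$ with an admissible filter $\mathcal F$ is not $\mathsf{T_1S}$-closed.

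A *reduction* of a word replaces a factor $v$ of length at least $2$ with $\nu(v)\in X$ by the letter $\nu(v)$. Reductions shorten words. We claim that the results of two reductions of one word can be reduced to a common word. For disjoint factors this is clear, and for nested factors it follows from Lemma 2.3(b).

Otherwise the two factors are $uv$ and $vw$ inside $uvw$, with $u,v,w$ nonempty. Choose $F$ with $(uv)[F]=\{c\}$ and $(vw)[F]=\{d\}$. By associativity, $ct=sd$ for all $s\in u[F]$ and $t\in w[F]$. Hence $(uvw)[F]=c\cdot w[F]$ is a singleton. By Lemma 2.3(b), both $cw$ and $ud$ reduce to $\nu(uvw)$. This proves the claim.

By Newman's lemma (a terminating, locally confluent rewriting system has unique normal forms), each word $w$ reduces to a unique irreducible word $q(w)$. The irreducible words form a semigroup $Y\supseteq X$, and $q:W\to Y$ is a homomorphism.

If $v[F]=\{c\}$, then every $v'\in B_F(v)$ has $\nu(v')=c$. So a single reduction of $w$ does not change $q(B_F(w))$, provided $F$ is small enough. Thus Lemma 4.1 applies. In the resulting topological semigroup $Y$, the points of $X$ are isolated and $y\in\overline X\setminus X$.

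It remains to prove that $Y$ is $T_1$. Let $p,r$ be irreducible words with $r\in q(B_F(p))$ for every $F\in\mathcal F$. We must show $p=r$. Let $r_1,\dots,r_n$ be the letters of $r$. For each $F$ there is a factorization $p=p_1\cdots p_n$ into nonempty words such that

$$\text{for each }i,\text{ either }r_i=p_i=y\text{ or }r_i\in p_i[F].$$

Indeed, such a factorization exists for every word in $B_F(p)$ in place of $r$, and its existence is preserved by reductions, by (2).

There are only finitely many factorizations of $p$, and $\mathcal F$ is a filter, so one factorization works for all $F$. If $r_i\in X$, then (2) gives $\nu(p_i)=r_i$. Since $p$ is irreducible, $p_i$ is a single letter, and so $p_i=r_i$. Hence $p=r$. ∎

## 5. An amalgamation lemma

The proof of Theorem C uses Shelah's method [11] of iterating small cancellation quotients of amalgams. The word $\rho$ and the lemma below are variants of those of Shelah and Hesse [11]; compare [4, 10]. Coherent filtrations were used to avoid the continuum hypothesis by Poór and Rinot [10]. The new feature is the alternation of two kinds of steps. One kind destroys semigroup topologies, while the other preserves an admissible filter.

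We write $e$ for the identity of a group. A subgroup $H\le L$ is *malnormal* if $H\cap xHx^{-1}=\{e\}$ for all $x\in L\setminus H$.

Put $m=1001$ and consider the binary word

$$\varepsilon=\varepsilon_1\cdots\varepsilon_{k-1}=10\,10^2\,10^3\cdots10^m,\qquad k=502m+1.$$

Define

$$\rho(u_0,u_1)=u_{\varepsilon_1}\cdots u_{\varepsilon_{k-1}}u_0.$$

The letters $u_1$ and $u_0$ occur $m$ and $k-m$ times, respectively. These two numbers are coprime.

**Lemma 5.1.** *Let $K,L$ be groups with $K\cap L=H$, where $H$ is malnormal in $L$. Let $\mathcal D$ be a set of quadruples $(x,g_0,g_1,d)$ with $x\in L\setminus H$, $g_0,g_1,d\in K\setminus H$ and $g_0\neq g_1$. Assume:*

$(*)$ *if $h,h'\in H$ and both $(x,g_0,g_1,d)$ and $(h^{-1}xh',\,h'^{-1}g_0h,\,h'^{-1}g_1h,\,d')$ belong to $\mathcal D$, then $d'=h'^{-1}dh$.*

*Let $N$ be the normal closure in $P=L*_HK$ of the relators*

$$xg_{\varepsilon_1}xg_{\varepsilon_2}\cdots xg_{\varepsilon_{k-1}}xd,\qquad(x,g_0,g_1,d)\in\mathcal D.$$

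*Then $K$ and $L$ embed in $M=P/N$, their images intersect in $H$, and $K$ is malnormal in $M$.*

*Proof.* A *normal form* is a product of syllables taken alternately from $L\setminus H$ and $K\setminus H$. Two normal forms $a_1\cdots a_n$ and $a_1'\cdots a_n'$ *match* if $a_i'=h_{i-1}^{-1}a_ih_i$ for some $h_0,\dots,h_n\in H$. Any one of the $h_i$ determines the others. Two normal forms of the same element match with $h_0=h_n=e$.

A *positive segment* is a block of consecutive syllables in a relator, read cyclically. A *negative segment* is such a block in the inverse of a relator. Put $\ell=3(m+1)$ and $s=6\ell+8=18044$.

**Claim.** *Suppose that two segments of length $s$ match by $h_0,\dots,h_s$. Then they have the same sign, and the cyclic permutations $r,r'$ beginning with these segments satisfy $r'=h_0^{-1}rh_0$.*

Each segment contains the distinguished syllable $d^{\pm1}$ at most once. Deleting these at most two positions leaves an interval of at least $2\ell+2$ positions. Within it we find matching blocks

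$$\xi\eta_{i_1}\xi\cdots\eta_{i_\ell}\xi\qquad\text{and}\qquad\xi'\eta'_{j_1}\xi'\cdots\eta'_{j_\ell}\xi'.$$

Here $\xi=x^{\pm1}$ and $\eta_i=g_i^{\pm1}$ according to the sign of the first segment, and $i_1\cdots i_\ell$ is correspondingly a factor of $\varepsilon$ or of its reversal. The same holds for the second block.

By malnormality, there is only one pair $(h,h')\in H^2$ with $\xi'=h^{-1}\xi h'$. Hence $\eta'_{j_n}=h'^{-1}\eta_{i_n}h$ for all $n\le\ell$. Since $\eta_0\ne\eta_1$ and $\eta'_0\ne\eta'_1$, the binary words $i_1\cdots i_\ell$ and $j_1\cdots j_\ell$ are equal or complementary.

Each of these words contains at least three ones. So it contains a factor $10^j10^{j+1}1$ in the positive case, or $10^{j+1}10^j1$ in the negative case, with $j\ge1$. Both words therefore contain $00$ and neither contains $11$, so they are equal. The displayed factor determines both the sign and the position in the relator.

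Both digits occur, so $\eta_i'=h'^{-1}\eta_ih$ for $i=0,1$. By $(*)$, the same formula relates the two distinguished syllables. (For negative segments, apply $(*)$ with $h$ and $h'$ interchanged.) Thus the entire cyclic words match, with matching elements alternately $h$ and $h'$. This matching extends the given one, which proves the Claim.

**Small cancellation.** We use the terminology of [9, §V.11]. Let $R$ be the symmetrized closure of the relators. By the conjugacy theorem for amalgams [9, Theorem IV.2.8], each element of $R$ has the form

$$c\,a_1\cdots a_{2k}\,c^{-1}.$$

Here $a_1\cdots a_{2k}$ is a cyclic permutation of a relator or its inverse, and $c\notin H$ lies in the same factor as $a_{2k}$. This element has length $2k$ or $2k+1$.

Suppose that two such elements begin, in semi-reduced form, with a common word of length at least $s+2$. Comparing their first $s+1$ syllables gives $c'=ch_0$, where $a_1\cdots a_s$ and $a_1'\cdots a_s'$ match by $h_0,\dots,h_s$. By the Claim, the two elements are equal. So pieces have length at most $s+1<2k/12$, and $R$ satisfies $C'(1/12)$.

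By [9, Theorem V.11.2], under $C'(\lambda)$ with $\lambda\le1/6$, each nontrivial element of $N$ has a reduced factorization $u\sigma v$, where $\sigma$ begins a cyclically reduced $r\in R$ and $|\sigma|>(1-3\lambda)|r|$. In our case:

$(\dagger)$ *Every nontrivial element of $N$ has a block of more than $3k/2$ syllables which matches a segment.*

In particular, $N$ has no nontrivial element of length at most $2$. So $K$ and $L$ embed in $M$ and intersect in $H$.

**Malnormality.** Suppose that $w=uau^{-1}a'\in N$ for some $u\in P\setminus KN$ and $a,a'\in K\setminus\{e\}$. Among all such triples, choose one with $u=u_1\cdots u_n$ shortest. Then $u_1,u_n\in L\setminus H$, since an end syllable in $K$ can be absorbed by conjugating $a$ or $a'$. Also, no block of more than $k$ syllables of $u^{\pm1}$ matches a segment, since otherwise $uN$ would contain a shorter element.

If $a\notin H$, put $v=u$ and $\tilde a=a$. If $a\in H$, put $v=u_1\cdots u_{n-1}$ and $\tilde a=u_nau_n^{-1}$, which lies in $L\setminus H$ by malnormality. In both cases $v\tilde av^{-1}$ is a normal form ending in $L\setminus H$. Multiplication by $a'$ adds one syllable or changes only the last one. So $w\ne e$.

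By $(\dagger)$, a block of more than $3k/2-1$ syllables of $v\tilde av^{-1}$ matches a segment. At most $k$ of these syllables lie in $v$, and at most $k$ in $v^{-1}$. So the block contains $\tilde a$ and more than $k/2-2\ge s$ syllables on each side of it.

Let $v_0$ consist of the last $s$ syllables of $v$. Then $v_0$ and $v_0^{-1}$ match segments $\sigma,\sigma'$ of the same sign. Hence $\sigma$ matches $\sigma'^{-1}$, which has the opposite sign. This contradicts the Claim. ∎

We use three choices of $\mathcal D$.

**(F)** $\mathcal D=\emptyset$, so that $M=L*_HK$.

**(R)** $\mathcal D$ consists of all quadruples with $d=g_0$. Condition $(*)$ is immediate. In $M$,

$$\rho(xg_0,xg_1)=e\quad\text{for all }x\in L\setminus H\text{ and all distinct }g_0,g_1\in K\setminus H.$$

**(E)** We are given $t\in L\setminus H$, $b\in H\setminus\{e\}$ and a homomorphism $\varphi:K\to\mathbb Z$ vanishing on $H$. Take the quadruples $(t,g,gb,d_g)$ for $g\in K\setminus H$, where $d_g=g$ if $\varphi(g)=0$ and $d_g=g^{1-k}$ otherwise. In both cases $d_g\notin H$. Condition $(*)$ holds because $h^{-1}th'=t$ forces $h=h'=e$. In $M$, for all $g\in K\setminus H$,

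$$\rho(tg,tgb)=\begin{cases}e&\text{if }\varphi(g)=0,\\ g^k&\text{if }\varphi(g)\ne0.\end{cases}$$

The extension of $\varphi$ to $P$ which vanishes on $L$ kills these relators. So $\varphi$ extends to a homomorphism $M\to\mathbb Z$ vanishing on $L$.

## 6. Proof of Theorem C

### 6.1. The construction

Each of the three groups is the union $\Gamma$ of a continuous, strictly increasing chain of countable groups $G^\alpha$, $\alpha<\omega_1$. Elements of $G^{\gamma+1}\setminus G^\gamma$ have *height* $\gamma$. Each $G^\alpha$ is the union of a chain $G^\alpha_0\le G^\alpha_1\le\cdots$.

Let $G^0$ be the free group on $b,z_0,z_1,\dots$, and put $G^0_n=\langle b,z_0,\dots,z_{n-1}\rangle$. We maintain the following conditions, which hold for $\alpha=0$.

* **(I1)** For each $\gamma<\alpha$, we have $G^\gamma_n\le G^\alpha_n$ for all large $n$.
* **(I2)** $G^\alpha_n\cap G^0=G^0_n$, and the elements of $G^\alpha_n\setminus G^0$ have only finitely many heights.
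* **(I3)** If $n$ is even and $G^\alpha_{n+1}$ contains an element of height $\gamma$, then $G^{\gamma+1}_n\le G^\alpha_n$.
* **(I4)** Let $n$ be even. For $\Gamma_2$, there is a homomorphism $\varphi^\alpha_n:G^\alpha_{n+1}\to\mathbb Z$ vanishing on $G^\alpha_n$ with $\varphi^\alpha_n(z_n)=1$. For $\Gamma_3$, we have $G^\alpha_{n+1}=G^\alpha_n*\langle z_n\rangle$.

**Successor stages.** Write $\alpha=\lambda+j(\alpha)$, where $\lambda$ is zero or a limit ordinal and $j(\alpha)<\omega$. Put $G^{\alpha+1}_0=G^\alpha_0*\langle t_\alpha\rangle$, with $t_\alpha$ of infinite order. The free factor $G^\alpha_0$ is malnormal. Recursively, let $G^{\alpha+1}_{n+1}$ be the group $M$ of Lemma 5.1 for

$$H=G^\alpha_n,\qquad K=G^\alpha_{n+1},\qquad L=G^{\alpha+1}_n.$$

The lemma supplies the malnormality needed for the next step. The type of step $n$ is chosen as follows.

* For $\Gamma_1$: type (F) if $n<j(\alpha)$, and type (R) otherwise.
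* For $\Gamma_2$: type (E), with $t_\alpha$, $b$ and $\varphi^\alpha_n$, if $n$ is even, and type (R) if $n$ is odd.
* For $\Gamma_3$: type (F) if $n$ is even, and type (R) if $n$ is odd.

In all three constructions, every odd step $n\ge j(\alpha)$ has type (R).

Put $G^{\alpha+1}=\bigcup_nG^{\alpha+1}_n$. By Lemma 5.1,

$$G^{\alpha+1}_n\cap G^\alpha=G^\alpha_n\ \text{ for all }n,\qquad G^\alpha\text{ is malnormal in }G^{\alpha+1}.\tag{3}$$

The first assertion carries (I1)–(I3) from $\alpha$ to $\alpha+1$; the case $\gamma=\alpha$ of (I3) is trivial. Condition (I4) follows from the extension property of (E) for $\Gamma_2$, and from $L*_H(H*\langle z_n\rangle)=L*\langle z_n\rangle$ for $\Gamma_3$.

**Limit stages.** Choose $\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$. By (I1), there are *even* numbers $0=n_0<n_1<\cdots$ with $G^{\alpha_i}_n\le G^{\alpha_{i+1}}_n$ for all $n\ge n_{i+1}$. Put

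$$G^\alpha_n=G^{\alpha_i}_n\qquad\text{for }n_i\le n<n_{i+1}.$$

These groups increase with $n$, and $G^{\alpha_i}_n\le G^\alpha_n$ for all $n\ge n_i$. So their union is $\bigcup_{\gamma<\alpha}G^\gamma$, and (I1) holds. For even $n$, the pair $(G^\alpha_n,G^\alpha_{n+1})$ equals $(G^{\alpha_i}_n,G^{\alpha_i}_{n+1})$ for some $i$. Hence (I2)–(I4) are inherited.

This completes the construction. Clearly $|\Gamma|=\aleph_1$.

### 6.2. Properties common to the three groups

**Lemma 6.1.** *If $U,V\subseteq\Gamma$ are uncountable and $a\in\Gamma\setminus\{e\}$, then $\rho(xg,xga)=e$ for some $x\in U$ and $g\in V$.*

*Proof.* The elements of $V$ have uncountably many heights. So there are a number $l$ and elements $g_0,g_1,\ldots\in V$ of distinct heights $\gamma_i$ with $g_i\in G^{\gamma_i+1}_l$ for all $i$. Choose $x\in U$ of height $\alpha$ so large that $a$ and all the $g_i$ lie in $G^\alpha$. Choose $n_*\ge\max(l,j(\alpha))$ with $x\in G^{\alpha+1}_{n_*}$ and $a\in G^\alpha_{n_*}$.

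By (I2), some $g=g_i$ lies outside $G^\alpha_{n_*}$. Thus $g\in G^\alpha_{n+1}\setminus G^\alpha_n$ for some $n\ge n_*$. If $n$ were even, (I3) would give $g\in G^{\gamma_i+1}_n\le G^\alpha_n$. So $n$ is odd and step $n$ has type (R). Its relation for $x,g,ga$ is the required one. ∎

**Lemma 6.2.** *$\Gamma$ is simple, $\mathsf{T_1S}$-discrete and zero-closed.*

*Proof.* Every countable $C\subseteq\Gamma$ lies in some $G^\alpha$. For $t=t_\alpha$, (3) gives

$$C\cap tCt^{-1}\subseteq\{e\},\qquad C\cap tC=\emptyset.\tag{4}$$

So a nontrivial normal subgroup $N$ is uncountable. Let $a\ne e$. Lemma 6.1 with $U=V=N$ gives $\rho(e,a)=a^m\in N$. With $U=a^{-1}N$ and $V=N$ it gives $\rho(a^{-1},e)=a^{m-k}\in N$. The exponents are coprime, so $a\in N$. Thus $\Gamma$ is simple.

Consider a $T_1$ semigroup topology on $\Gamma$. Since $\rho(e,b)=b^m\ne e$, there is a neighbourhood $V$ of $e$ with $\rho(xg,xgb)\ne e$ for all $x,g\in V$. By Lemma 6.1, $V$ is countable. Translations are homeomorphisms, so (4) shows that $e$ is isolated and the topology is discrete.

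Likewise, in a $T_1$ semigroup topology on $\Gamma\cup\{0\}$, the inequality $\rho(0,0)\ne e$ gives a countable neighbourhood $V$ of $0$. By (4), $V\cap tV=\{0\}$ for some $t\in\Gamma$. So $0$ is isolated. ∎

**Lemma 6.3.** *Let $\Gamma$ be a discrete subsemigroup of $Y\in\mathsf{T_1S}$, and let $p\in\overline\Gamma\setminus\Gamma$.*

(a) *For every polynomial $f$ over $\Gamma$ we have $f(p)\in\overline\Gamma\setminus\Gamma$. Hence $p$ is not in the closure of a subset of $\Gamma$ on which some polynomial is constant.*

(b) *Some neighbourhood of $p$ has countable intersection with $\Gamma$.*

(c) *For all sufficiently large $\alpha$ and all $n$, we have $p\in\overline{G^\alpha\setminus G^\alpha_n}$.*

*Proof.* (a) Let $w$ be the word defining $f$. If $f(p)\in\Gamma$, Lemma 2.1 makes $w[F]$ a singleton for an infinite $F$. This is impossible in a group. The second assertion follows because points of $Y$ are closed.

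(b) By (a), $\rho(pp,ppb)\ne e$. Apply continuity and Lemma 6.1.

(c) By (b), $p\in\overline{G^\alpha}$ for all large $\alpha$. Given $n$, choose an odd $i\ge\max(n,j(\alpha))$. By (I2), $z_i$ and $z_ib$ lie in $G^\alpha_{i+1}\setminus G^\alpha_i$. The relations of step $i$ give $\rho(gt_\alpha z_i,gt_\alpha z_ib)=e$ for every $g\in G^\alpha_n$. So $p\notin\overline{G^\alpha_n}$ by (a). ∎

By Lemma 6.2, a homomorphism from $\Gamma$ to a $T_1$ topological semigroup is either constant or injective with discrete image. So $\mathsf{T_1S}$- or $\mathsf{T_2S}$-closedness of $\Gamma$ implies its absolute version.

In the rest of this section, put

$$f_\alpha(g)=\rho(t_\alpha g,t_\alpha gb),\qquad A=\{z_n:n\text{ even}\},\qquad A_l=\{z_n\in A:n\ge l\}.$$

### 6.3. The group $\Gamma_1$

The polynomial $f_\alpha$ equals $e$ on $G^\alpha\setminus G^\alpha_{j(\alpha)}$. By Lemma 6.3(a) and (c), no point $p$ as in that lemma exists. So $\Gamma_1$ is $\mathsf{T_1S}$-closed.

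Given finitely many equations $f(x)=c$, choose a limit ordinal $\lambda$ and a number $n$ such that all their constants lie in $G^\lambda_n$. Put $\alpha=\lambda+n$, so that $G^\lambda_n\le G^\alpha_n$. The first $n$ steps at stage $\alpha$ have type (F), and hence $G^{\alpha+1}_n=G^\alpha_n*\langle t_\alpha\rangle$. Therefore $t_\alpha$ satisfies none of the equations. So $\Gamma_1$ is not polybounded.

### 6.4. The group $\Gamma_2$

Let $w$ be a word containing $y$, and let $c\in\Gamma_2$. Choose $\alpha,l$ such that $c$ and the constants of $w$ lie in $G^\alpha_l$. Substitute elements of $A_l$ into $w$, and let $n$ be the largest index used. The product lies in $G^\alpha_{n+1}$ and has positive image under $\varphi^\alpha_n$, whereas $\varphi^\alpha_n(c)=0$. So $c\notin w[A_l]$. Thus $\mathcal F_A$ is admissible, and $\Gamma_2$ is not $\mathsf{T_1S}$-closed by Theorem B.

Now suppose that $\Gamma_2$ is a discrete subsemigroup of a Hausdorff topological semigroup and that $p\in\overline{\Gamma_2}\setminus\Gamma_2$. By Lemma 6.3(a) and (b), $p^k$ has an open neighbourhood $O$ with $O\cap\Gamma_2$ countable. Choose $\alpha$ so large that $O\cap\Gamma_2\subseteq G^\alpha$ and $p\in\overline{G^\alpha\setminus G^\alpha_0}$.

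The relations (R) and (E) give $f_\alpha(g)\in\{e,g^k\}$ for all $g\in G^\alpha\setminus G^\alpha_0$. By Lemma 6.3(a), $p$ lies in the closure of $\{g:f_\alpha(g)=g^k\}$. The Hausdorff property yields $f_\alpha(p)=p^k\in O$.

Write $f_\alpha(g)=t_\alpha g\,f'(g)$, where $f'$ is a polynomial. By continuity, $p$ has a neighbourhood $U$ such that $t_\alpha g'f'(g)\in O$ for all $g,g'\in U$. Choose distinct $g,g'\in U\cap G^\alpha$. Both $t_\alpha g'f'(g)$ and $t_\alpha gf'(g)$ lie in $O\cap\Gamma_2\subseteq G^\alpha$. Hence $t_\alpha g'g^{-1}t_\alpha^{-1}\in G^\alpha$, contradicting (3). So $\Gamma_2$ is $\mathsf{T_2S}$-closed.

### 6.5. The group $\Gamma_3$

Let $Y$ be the submonoid of the group $\Gamma_3*\langle y\rangle$ generated by $\Gamma_3\cup\{y\}$. Topologize $W$ using $\mathcal F_A$, and let $q:W\to Y$ be the natural homomorphism. Each $p\in Y$ is uniquely of the form $a_0ya_1\cdots ya_n$ with $n\ge0$ and $a_i\in\Gamma_3$. If $q(w)=p$, then

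$$q(B_{A_l}(w))=N_l(p):=a_0(A_l\cup\{y\})a_1\cdots(A_l\cup\{y\})a_n,$$

and the same formula holds for any $F\in\mathcal F_A$ in place of $A_l$. By Lemma 4.1, $Y$ is a topological monoid in which the open sets $N_l(p)$ form a base at $p$. These sets are compact, because the sets $B_{A_l}(w)$ are. The points of $\Gamma_3$ are isolated, and $y$ lies in the closure of $\Gamma_3$.

It remains to show that $Y$ is Hausdorff; the compact open base then makes it locally compact and zero-dimensional. Given $p\ne p'$, choose $H=G^\alpha_l$ containing the coefficients of both. By (I4) and induction, $H\cup A_l\cup\{y\}$ generates the free product of $H$ and the free group on $A_l\cup\{y\}$.

Consider the endomorphism of this free product which fixes $H$ and $y$ and sends every element of $A_l$ to $y$. It maps $N_l(p)$ onto $\{p\}$ and $N_l(p')$ onto $\{p'\}$. So these neighbourhoods are disjoint. Together with Lemma 6.2, this completes the proof of Theorem C. ∎

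## 7. Proof of Theorem D

All one-sided ideals below are nonempty. Suppose that a nonempty semigroup $X$ has no minimal right ideal. We show that $X$ is neither $\mathsf{T_zS}$-closed nor polybounded.

Let $\Omega$ be the set of maximal families of right ideals of $X$ with the finite intersection property. It is nonempty by Zorn's lemma. Each $\mathcal R\in\Omega$ is closed under finite intersections, and contains every right ideal that meets all its members.

Moreover, $\bigcap\mathcal R=\emptyset$. Indeed, if $c\in\bigcap\mathcal R$, then each right ideal $J\subseteq cX^1$ lies in all members of $\mathcal R$. So $J\in\mathcal R$ and $c\in J$, which makes $cX^1$ minimal.

For $a\in X$, let $a\mathcal R$ be the family of right ideals containing $aR$ for some $R\in\mathcal R$. If a right ideal $J$ meets every such $aR$, then the right ideal $\{x:ax\in J\}$ belongs to $\mathcal R$, so $J\in a\mathcal R$. Hence $a\mathcal R\in\Omega$. This defines a left action of $X$ on $\Omega$. Setting $\mathcal Rz=\mathcal R$ for all $z\in X\sqcup\Omega$ makes $Y=X\sqcup\Omega$ a semigroup in which $\Omega$ is an ideal.

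For a right ideal $J$ of $X$, put $\widehat J=J\cup\{\mathcal R\in\Omega:J\in\mathcal R\}$. Topologize $Y$ by the base consisting of these sets and the singletons of $X$. The inclusions $\widehat J\,Y\subseteq\widehat J$ and $a\widehat J\subseteq\widehat{aJ}$ show that multiplication is continuous.

The singletons of $X$ are closed, since $\bigcap\mathcal R=\emptyset$ for every $\mathcal R$. Each $\widehat J$ is closed, since $J\notin\mathcal R$ implies that $J$ misses a member of $\mathcal R$. The basic sets separate points, so $Y\in\mathsf{T_zS}$. As $X$ is a proper dense discrete subsemigroup of $Y$, it is not $\mathsf{T_zS}$-closed.

Every polynomial over $X$ maps $\Omega$ into $\Omega$. So its fibre in $Y$ over a point of $X$ is a closed subset of $Y$ contained in $X$. Finitely many such fibres cannot cover the non-closed set $X$. Hence $X$ is not polybounded.

By symmetry, a semigroup as in Theorem D has both a minimal right ideal and a minimal left ideal. By Clifford's theorem [6], it then has a completely simple minimal ideal. This ideal contains an idempotent $e$, and $eXe$ is a group. If $X$ is cancellative, then $e$ is its identity, so $X=eXe$. ∎
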